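\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wD}{\widetilde D}
\newcommand{\wX}{\widetilde X}

\title{A short proof of the invariance principle\\ for reflecting random walk in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Burdzy and Chen that simple random walks on the dyadic cubes inside an arbitrary bounded domain converge to reflecting Brownian motion. The boundary is handled by the mean value inequality for subharmonic functions.
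\end{abstract}

\section{Introduction}

Burdzy and Chen proved in \cite{BC2} that reflecting Brownian motion in a bounded domain $D\subset\R^d$ is the weak limit of simple random walks along the edges of small cubes contained in $D$. Their earlier result \cite{BC1} had required $C^1(\overline D)$ to be dense in the Sobolev space $W^{1,2}(D)$, and the removal of this assumption took a long argument. Our aim is to replace that argument with a short one. Theorems \ref{T:main} and \ref{T:cont} below contain Theorems 3.6 and 4.2 of \cite{BC2}. They cover both discrete and continuous time, and they give convergence in the compactification $\wD$ on which the limit is a strong Markov process, as well as in $\overline D$. We do not need the assumption, made in \cite[Theorem 3.6]{BC2}, that $\partial D$ has zero volume.

The main difficulty is to find a dense set of functions in $W^{1,2}(D)$ whose energies on the grids converge to the Dirichlet integral. Functions with bounded gradient need not be dense; see \cite[Example 2.2]{BC2}. The construction in \cite{BC2} starts from the range of the resolvent, mollifies at a scale given by a regularized distance to the boundary, and estimates two derivatives of the result on Whitney-type cubes. Our main observation, Theorem \ref{T:dense}, is that the resolvent of a test function is already good enough. Its squared gradient is subharmonic up to a quadratic term, so the values of the gradient on the grid are bounded by averages over small balls.

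The identification of the limit also becomes short. In \cite{BC2}, subsequential limits are first shown to be Markov, by means of H\"older estimates for discrete parabolic functions, and are then recognized by Silverstein's extremal property of reflecting Brownian motion. Here the resolvents are regarded as orthogonal projections, whose convergence is checked on two explicit families of vectors. A single tightness estimate serves both walks.

The closest later work is that of Chen and Li \cite{CL}, who treat much more general continuous-time chains, allow variable coefficients and jumps in the limit, and prove convergence of paths in $\overline D$. They also identify the limit through resolvents. As outlined in \cite[Section 1.5]{CL}, they take weak limits of discrete resolvents, control the boundary by test functions in the spirit of \cite{BC2}, upgrade to strong convergence with the resolvent identity, and apply a theorem of Kuwae and Shioya. These steps are not needed below. For approximations based on partitions of the domain, see \cite{HMM}.

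Several of our tools are classical. Representing a grid function and its differences by step functions is a standard device of numerical analysis \cite{Cea}, and the projection argument is modeled on Weyl's method \cite{W}. The passage from resolvents to semigroups is the self-adjoint case of Trotter's theorem \cite{T}. Tightness comes, as in \cite{BC1,BC2,CL}, from the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. We apply it to antisymmetric functionals, a setting familiar from \cite{DFGW}. The versions that we need are proved below, and only textbook results are used without proof.

We next recall the definition of the limit process. Let $m$ be Lebesgue measure and $(\cdot,\cdot)$ the inner product of $L^2(\R^d)$. Functions on $D$, and their gradients, are extended by zero to $\R^d$. The Dirichlet form of reflecting Brownian motion run at speed $1/d$ is
\[
\EE(u,w)=\frac1{2d}\int_D\nabla u\cdot\nabla w\,dx,\qquad u,w\in W^{1,2}(D).
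\]
Let $L$ be its self-adjoint generator on $L^2(D)$, and put $P_t=e^{tL}$ and $G=(1-L)^{-1}$. Then $\|Gf\|_\infty\le\|f\|_\infty$, and for $f\in L^2(D)$ the function $Gf\in W^{1,2}(D)$ is characterized by
\begin{equation}\label{e:G}
(Gf,w)+\EE(Gf,w)=(f,w),\qquad w\in W^{1,2}(D).
\end{equation}
Suppose that $D$ is a dense open subset of a compact metric space $\wD$, give $\wD\setminus D$ measure zero, and assume that $C(\wD)\cap W^{1,2}(D)$ is dense in both $C(\wD)$ and $W^{1,2}(D)$. The form is then regular and strongly local, and it defines a conservative diffusion $\wX$ on $\wD$; see \cite{FOT}, and \cite{Fu,C} for the origin of this construction. When $\wX_0$ is uniform in $D$, we call $\wX$ the \emph{stationary reflecting Brownian motion on $\wD$ with speed $1/d$}. Its law is determined by path continuity and the formula
\begin{equation}\label{e:fdd}
\E\prod_{i=0}^n f_i(\wX_{t_i})=\frac1{m(D)}\bigl(1,\,f_0P_{t_1-t_0}f_1\cdots P_{t_n-t_{n-1}}f_n\bigr),
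\end{equation}
where $0=t_0<\dots<t_n$, $f_i\in C(\wD)$, and each operator acts on everything to its right. The projection of $\wX$ to $\overline D$ is the stationary reflecting Brownian motion on $\overline D$ with speed $1/d$. By \eqref{e:fdd}, its law does not depend on $\wD$.

Section \ref{S2} contains the energy estimates. The discrete-time invariance principle is proved in Section \ref{S3}, and the continuous-time one is deduced in Section \ref{S4}.

\section{Energy estimates}\label{S2}

In this section $D$ may be any domain of finite volume. Fix $c_1\in(0,1)$ and $x_0\in D$, and write $h=2^{-k}$. Call a cube $x+[0,h]^d$, $x\in h\Z^d$, \emph{inner} if it lies in $D$ and is farther than $c_1h$ from $\partial D$. As in \cite{BC2}, keep the cubes that can be reached from a cube containing $x_0$ by a chain of inner cubes, consecutive ones sharing a $(d-1)$-dimensional face. Their vertices and edges form a finite graph, whose vertex set we denote by $D_k$. Let $v_k(x)$ be the degree of $x$ and let $m_k(x)=h^dv_k(x)/(2d)$. We use two properties of these graphs.
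\begin{itemize}
\item[(A)] If $z$ lies on an edge, then the closure of the ball $B(z,c_1h)$ lies in $D$.
\item[(B)] If $K\subset D$ is compact and $k$ is large, then every point of $K\cap h\Z^d$ is a vertex of degree $2d$.
\end{itemize}
The first is immediate. For the second, enlarge $K$ so that it is connected and contains $x_0$. For large $k$, all cubes meeting $K$ are inner. The cubes containing any one point are connected to each other through faces, so by connectedness of $K$ the same is true of the cubes meeting $K$. Hence they are all kept. From now on $k$ is large enough that $D_k\ne\varnothing$.

The \emph{cell} of $x\in h\Z^d$ is $x+[0,h)^d$. For $u\colon D_k\to\R$, define step functions $J_ku$ and $\nabla_ku$ on $\R^d$ as follows. On the cell of $x\in D_k$, the function $J_ku$ equals $(v_k(x)/2d)^{1/2}u(x)$. On the same cell, the $i$th component of $\nabla_ku$ equals $(u(x+he_i)-u(x))/h$ if $x$ and $x+he_i$ are joined by an edge, and zero otherwise. Both functions vanish on all other cells. Thus $J_k$ is an isometry of $L^2(m_k)$ into $L^2(\R^d)$. The operator
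\[
L_ku(x)=\frac1{h^2v_k(x)}\sum_{y\sim x}\bigl(u(y)-u(x)\bigr),
\]
where the sum is over the neighbors of $x$, satisfies
\begin{equation}\label{e:form}
-(L_ku,w)_{L^2(m_k)}=\frac1{2d}\int_{\R^d}\nabla_ku\cdot\nabla_kw\,dx .
\end{equation}

We call a bounded function $\vphi\in C^1(D)$ \emph{tame} if there is a nonnegative $g\in L^1(D)$ such that
\begin{equation}\label{e:tame}
|\nabla\vphi(z)|^2\le\frac1{m(B(z,r))}\int_{B(z,r)}g\,dx
\qquad\text{whenever }\overline{B(z,r)}\subset D.
\end{equation}
Letting $r\to0$ gives $|\nabla\vphi|^2\le g$ a.e., so tame functions belong to $W^{1,2}(D)$. A bounded $C^1$ function with bounded gradient is tame.

\begin{theorem}\label{T:dense}
The functions $Gf$, $f\in C_c^\infty(D)$, are smooth and tame, and they form a dense subspace of $W^{1,2}(D)$.
\end{theorem}

\begin{proof}
The function $\vphi=Gf$ is bounded, and by \eqref{e:G} it is a weak solution of $\Delta\vphi=2d(\vphi-f)$ in $D$. Since $f$ is smooth, interior elliptic regularity \cite[Section 6.3.1]{E} gives $\vphi\in C^\infty(D)$. Therefore
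\[
\Delta|\nabla\vphi|^2\ge2\nabla\vphi\cdot\nabla\Delta\vphi
=4d\bigl(|\nabla\vphi|^2-\nabla\vphi\cdot\nabla f\bigr)\ge-d\,|\nabla f|^2 .
\]
So $x\mapsto|\nabla\vphi(x)|^2+\|\nabla f\|_\infty^2|x-z|^2$ is subharmonic in $D$ for each $z$. Its value at $z$ is at most its average over $B(z,r)$. This is \eqref{e:tame} with $g=|\nabla\vphi|^2+R^2\|\nabla f\|_\infty^2$ on $D$, where $R<\infty$ bounds the radii of balls in $D$.

If $w\in W^{1,2}(D)$ is orthogonal to all these functions for the inner product $(\cdot,\cdot)+\EE$, then \eqref{e:G} gives $(f,w)=0$ for all $f\in C_c^\infty(D)$. Hence $w=0$, which proves density.
\end{proof}

Given a tame $\vphi$, let $a_k(x)$ be the maximum of $|\nabla\vphi|$ over the union of the edges at $x\in D_k$. Extend $a_k$ to be constant on the cell of each $x\in D_k$ and zero elsewhere.

\begin{lemma}\label{L:grid}
If $\vphi$ is tame, then $J_k\vphi\to\vphi$ and $\nabla_k\vphi\to\nabla\vphi$ in $L^2(\R^d)$, and
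\begin{equation}\label{e:ui}
\theta(\lambda):=\sup_k\int_{\{a_k>\lambda\}}a_k^2\,dx\longrightarrow0\qquad\text{as }\lambda\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Adding a constant to $g$, we may assume that $g\ge\|\vphi\|_\infty^2$ on $D$. Let $g_k(y)$ be the average of $g$ over $B(y,(\sqrt d+2)h)$, so that $g_k\to g$ in $L^1(\R^d)$. If $y$ is in the cell of $x\in D_k$ and $z$ is on an edge at $x$, then this ball contains $B(z,c_1h)$. By (A) and \eqref{e:tame},
\[
(J_k\vphi)^2\le Cg_k\quad\text{and}\quad d^{-1}|\nabla_k\vphi|^2\le a_k^2\le Cg_k\quad\text{on }\R^d,
\]
with $C=((\sqrt d+2)/c_1)^d$. A sequence that converges in $L^1$ is uniformly integrable, so \eqref{e:ui} follows. By (B), $J_k\vphi\to\vphi$ and $\nabla_k\vphi\to\nabla\vphi$ at every point of $D$, and uniform integrability of the squares gives convergence in $L^2(D)$. Finally, $\int_{D^c}g_k\,dx\to\int_{D^c}g\,dx=0$.
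\end{proof}

Taking $\vphi=1$, we obtain $m_k(D_k)\to m(D)$.

\begin{remark}
For tame $\vphi$, the lemma gives $h^{d-2}\sum(\vphi(x)-\vphi(y))^2\to\int_D|\nabla\vphi|^2dx$, where each edge $xy$ is counted once. Thus Theorem 2.1 of \cite{BC2} follows, with equality in its energy bound. One takes a countable dense subset of $GC_c^\infty(D)$ and adds countably many functions in $C_c^\infty(D)$ that separate points.
\end{remark}

\section{Invariance principle in discrete time}\label{S3}

From now on $D$ is a bounded domain. Let $\Phi=\{\vphi_j,j\ge1\}$ be any family of tame functions that is dense in $W^{1,2}(D)$ and contains the coordinate functions. Such families exist by Theorem \ref{T:dense}, since $W^{1,2}(D)$ is separable. The metric
\[
\rho(x,y)=\sum_{j\ge1}2^{-j}\bigl(|\vphi_j(x)-\vphi_j(y)|\wedge1\bigr)
\]
induces the Euclidean topology on $D$. The completion $\wD$ is compact, being the closure of $D$ in a product of compact intervals, and $D$ is open in $\wD$ because it is locally compact and dense. Each $\vphi_j$ extends continuously to $\wD$. In particular, the coordinates define a continuous projection $\wD\to\overline D$. The algebra generated by $\Phi$ and $1$ lies in $W^{1,2}(D)$ and is dense in $C(\wD)$ by the Stone--Weierstrass theorem. So the process $\wX$ of \eqref{e:fdd} is defined on $\wD$. This way of compactifying is taken from \cite{C,BC2}. We check in Remark \ref{R:space} that the particular space used in \cite{BC2} is covered.

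Let $S_0,S_1,\dots$ be the simple random walk on $D_k$ with initial law $m_k/m_k(D_k)$. It is stationary and reversible. Put $X^k_{nh^2}=S_n$ and interpolate linearly, so that $X^k$ moves along edges. We work with probability measures throughout. Since $m_k(D_k)\to m(D)$, our statements are equivalent to those with the unnormalized initial measures $m_k$ and $m$ of \cite{BC2}.

\begin{lemma}\label{L:max}
Let $F\colon D_k\times D_k\to\R$ satisfy $F(x,y)=-F(y,x)$, and put
\[
F_N^*=\max_{0\le n\le N}\Bigl|\sum_{i=1}^nF(S_{i-1},S_i)\Bigr|.
\]
For $p\ge2$ and $N\ge1$ we have $\|F^*_N\|_p\le C_p\sqrt N\,\|F(S_0,S_1)\|_p$, where $C_p$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $\alpha=\|F(S_0,S_1)\|_p$ and $b(x)=\E[F(S_0,S_1)\mid S_0=x]$, so that $\|b(S_n)\|_p\le\alpha$. The process
\[
M_n=\sum_{i=1}^n\bigl(F(S_{i-1},S_i)-b(S_{i-1})\bigr),\qquad 0\le n\le N,
\]
is a martingale. Define $\widehat M$ in the same way from the reversed path $S_N,\dots,S_0$. By reversibility it has the same law as $M$, and by antisymmetry,
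\[
2\sum_{i=1}^nF(S_{i-1},S_i)=M_n-\widehat M_N+\widehat M_{N-n}+b(S_0)-b(S_n).
\]
The Burkholder--Davis--Gundy inequality and the triangle inequality in $L^{p/2}$ give
\[
\Bigl\|\max_{n\le N}|M_n|\Bigr\|_p^2\le C_p'\Bigl\|\sum_{i=1}^N(M_i-M_{i-1})^2\Bigr\|_{p/2}\le4C_p'N\alpha^2 .
\]
It remains to note that $\|\max_{n\le N}|b(S_n)|\|_p\le(N+1)^{1/p}\alpha\le\sqrt{2N}\,\alpha$.
\end{proof}

\begin{theorem}\label{T:tight}
For each $T>0$, the sequence $X^k$ is tight in $C([0,T],\wD)$.
\end{theorem}

\begin{proof}
The map $\omega\mapsto(\vphi_j\circ\omega)_{j\ge1}$ is a homeomorphism of $C([0,T],\wD)$ onto a closed subset of $C([0,T],\R)^{\mathbb N}$. So it is enough to prove that $\vphi(X^k)$ is tight for each tame $\vphi$.

Let $\lambda>0$, $\delta=4^{-\ell}\le1$ and $k\ge\ell$, so that $N=\delta/h^2$ is an integer. Below, $C$ is independent of $\lambda$, $\ell$ and $k$. Write $\vphi(y)-\vphi(x)=F(x,y)+H(x,y)$, where $F$ is the truncation of this difference to $[-\lambda h,\lambda h]$. Both terms are antisymmetric. With $\beta=(a_k-\lambda)^+$, we have $|H(x,y)|\le h\beta(x)$ for $y\sim x$, and the oscillation of $\vphi$ on an edge at $x$ is at most $\lambda h+h\beta(x)$. Hence
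\[
\sup_{t\le\delta}|\vphi(X^k_t)-\vphi(X^k_0)|\le U+V,
\qquad U=F_N^*+\lambda h,\quad V=H_N^*+h\max_{n<N}\beta(S_n).
\]
Since $m_k(x)\le h^d$ and $m_k(D_k)\to m(D)$, we have $\E\beta(S_n)^2\le C\theta(\lambda)$. Apply Lemma \ref{L:max} to $F$ with $p=4$ and to $H$ with $p=2$, and bound $\max_{n<N}\beta(S_n)^2$ by the sum. This gives
\[
\E U^4\le C\lambda^4\delta^2,\qquad \E V^2\le C\theta(\lambda)\delta .
\]
The law of $X^k$ is invariant under the time shift by $\delta$. Covering $[0,T]$ by at most $(T+1)/\delta$ intervals $[i\delta,(i+1)\delta]$, we get for $\eps>0$
\begin{align*}
\P\Bigl(\sup_{s,t\le T,\ |s-t|\le\delta}|\vphi(X^k_t)-\vphi(X^k_s)|>6\eps\Bigr)
&\le\frac{T+1}\delta\bigl(\P(U>\eps)+\P(V>\eps)\bigr)\\
&\le C(T+1)\bigl(\eps^{-4}\lambda^4\delta+\eps^{-2}\theta(\lambda)\bigr).
\end{align*}
By \eqref{e:ui}, this is as small as we wish, for all $k\ge\ell$, if we first take $\lambda$ large and then $\delta$ small. For the uniformly bounded processes $\vphi(X^k)$, this is the usual criterion for tightness \cite[Theorem 7.3]{B}.
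\end{proof}

To identify the limit, we compare operators on $L^2(m_k)$ and on $L^2(D)$. For $u_k\in L^2(m_k)$ and $u\in L^2(D)$, write $u_k\rightsquigarrow u$ if $J_ku_k\to u$ in $L^2(\R^d)$. For bounded operators, write $B_k\rightsquigarrow B$ if $u_k\rightsquigarrow u$ always implies $B_ku_k\rightsquigarrow Bu$. This relation is preserved by linear combinations and products. Put $G_k=(1-L_k)^{-1}$ and $P^k_t=e^{tL_k}$.

\begin{theorem}\label{T:semi}
We have $G_k\rightsquigarrow G$, and $P^k_t\rightsquigarrow P_t$ for each $t>0$.
\end{theorem}

\begin{proof}
\emph{Step} 1. Give $\mathcal H=L^2(\R^d)\times L^2(\R^d;\R^d)$ the squared norm $\|u\|_2^2+\frac1{2d}\|\zeta\|_2^2$. Let $\Pi$ and $\Pi_k$ be the orthogonal projections onto the closed subspaces
\[
\Gamma=\{[u,\nabla u]:u\in W^{1,2}(D)\},\qquad
\Gamma_k=\{[J_ku,\nabla_ku]:u\in L^2(m_k)\}.
\]
Equations \eqref{e:G} and \eqref{e:form} say that, for $u\in L^2(D)$ and $u_k\in L^2(m_k)$,
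\[
\Pi[u,0]=[Gu,\nabla Gu],\qquad \Pi_k[J_ku_k,0]=[J_kG_ku_k,\nabla_kG_ku_k].
\]
Projections are contractions. So $G_k\rightsquigarrow G$ will follow once $\Pi_k\xi\to\Pi\xi$ for a set of vectors $\xi$ whose span is dense in $\mathcal H_D$, the subspace of pairs vanishing outside $D$. We use two families.

(i) Let $\xi=[\vphi,\nabla\vphi]$ with $\vphi$ tame. By Lemma \ref{L:grid}, the distance from $\xi$ to $\Gamma_k$ tends to zero. Thus $\Pi_k\xi\to\xi=\Pi\xi$.

(ii) Let $\xi=[\operatorname{div}\zeta,2d\,\zeta]$ with $\zeta\in C_c^\infty(D;\R^d)$. Integration by parts shows that $\xi\perp\Gamma$. Let $\xi_k$ take the value
\[
\Bigl[\,\frac1h\sum_{i=1}^d\bigl(\zeta_i(x)-\zeta_i(x-he_i)\bigr),\ 2d\,\zeta(x)\Bigr]
\]
on the cell of each $x\in h\Z^d$. Then $\xi_k\to\xi$ in $\mathcal H$. By (B), for large $k$ all lattice points within distance $h$ of the support of $\zeta$ have degree $2d$, and then summation by parts shows that $\xi_k\perp\Gamma_k$. Thus $\Pi_k\xi\to0=\Pi\xi$.

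A vector in $\mathcal H_D$ orthogonal to family (ii) lies in $\Gamma$, by the definition of weak derivatives. If it is also orthogonal to family (i), it is zero by Theorem \ref{T:dense}. So the two families span a dense subspace of $\mathcal H_D$.

\emph{Step} 2. By Step 1, $q(G_k)\rightsquigarrow q(G)$ for every polynomial $q$. The operators $G_k$ and $G$ are self-adjoint with spectrum in $[0,1]$, so $q(G_k)$ and $q(G)$ have norm at most $\sup_{[0,1]}|q|$ for every $q\in C[0,1]$. By Weierstrass' theorem, the convergence extends to all such $q$. The choice $q(s)=e^{t-t/s}$, $q(0)=0$, gives $P^k_t\rightsquigarrow P_t$.
\end{proof}

\begin{theorem}\label{T:main}
Let $D\subset\R^d$ be any bounded domain and let $T>0$. Then $X^k$ converges in law in $C([0,T],\wD)$ to the stationary reflecting Brownian motion on $\wD$ with speed $1/d$. It also converges in law in $C([0,T],\overline D)$ to the stationary reflecting Brownian motion on $\overline D$ with speed $1/d$.
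\end{theorem}

\begin{proof}
Let $\nu$ be a Poisson process of rate one, independent of the walk. Put
\begin{equation}\label{e:Z}
\tau_k(t)=h^2\nu(t/h^2),\qquad Z^k_t=X^k_{\tau_k(t)}=S_{\nu(t/h^2)}.
\end{equation}
Then $Z^k$ is a stationary Markov chain with semigroup $P^k_t$. Doob's inequality gives $\E\sup_{t\le T}|\tau_k(t)-t|^2\le4Th^2$. Since $X^k$ is tight in $C([0,T+1],\wD)$ and compact sets of paths are equicontinuous,
\begin{equation}\label{e:close}
\sup_{t\le T}\rho(X^k_t,Z^k_t)\longrightarrow0\qquad\text{in probability.}
\end{equation}

Let $f\in C(\wD)$, and let $\bar f_k$ equal $f(x)$ on the cell of $x\in D_k$ and zero elsewhere. Then $J_k(fu_k)=\bar f_kJ_ku_k$, the functions $\bar f_k$ are uniformly bounded, and $\bar f_k\to f$ pointwise on $D$ by (B). Hence $u_k\rightsquigarrow u$ implies $fu_k\rightsquigarrow fu$. Also $1\rightsquigarrow1$ by Lemma \ref{L:grid}. Combining these facts with Theorem \ref{T:semi} and the isometry property of $J_k$, we see that for $0=t_0<\dots<t_n\le T$ and $f_i\in C(\wD)$,
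\[
\E\prod_{i=0}^nf_i(Z^k_{t_i})
=\frac1{m_k(D_k)}\bigl(1,\,f_0P^k_{t_1-t_0}f_1\cdots P^k_{t_n-t_{n-1}}f_n\bigr)_{L^2(m_k)}
\]
converges to the right-hand side of \eqref{e:fdd}. By \eqref{e:close} and uniform continuity of the $f_i$, the same holds with $X^k$ in place of $Z^k$. So every subsequential limit of the tight sequence $X^k$ has the law of $\wX$. This proves the first assertion, and the continuous projection $\wD\to\overline D$ gives the second.
\end{proof}

\begin{remark}\label{R:space}
We verify that the theorem applies to the compactification in \cite[Lemma 3.1]{BC2}. That space is generated by countably many bounded smooth functions. Each of them either has bounded gradient or has the form
\[
\vphi(z)=\int\psi(y)\,\eta\bigl(z-\sigma(z)y\bigr)\,dy.
\]
Here $\eta\in C^\infty(D)\cap W^{1,2}(D)$ is bounded, $\psi$ is a mollifier supported in $B(0,1/2)$, and $\sigma$ is smooth, with $|\nabla\sigma|\le1$ and $c\,r(z)\le\sigma(z)\le r(z):=\operatorname{dist}(z,\partial D)$ for some $c>0$. By the chain rule,
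\[
|\nabla\vphi(z)|\le C\,r(z)^{-d}\int_{B(z,r(z))}|\nabla\eta|\,dy\le C'\mathcal M(x)
\qquad\text{for all }x\in B(z,r(z)),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal function of $|\nabla\eta|$. The maximal operator is bounded on $L^2(\R^d)$ \cite[Chapter I]{S}, so $\vphi$ is tame with $g=(C'\mathcal M)^2$ on $D$. We may therefore include all these generators in $\Phi$. The identity map of $D$ then extends to a continuous map from $\wD$ onto the space of \cite{BC2}. This map transfers the convergence, and \eqref{e:fdd} identifies the limit.
\end{remark}

\section{Invariance principle in continuous time}\label{S4}

The process $Z^k$ in \eqref{e:Z} starts from $m_k/m_k(D_k)$, waits at each vertex for an exponential time of mean $2^{-2k}$, and then moves to a uniformly chosen neighbor. Its Dirichlet form is \eqref{e:form}, so it is the continuous-time walk of \cite[Section 4]{BC2}. We write $\D$ for the Skorokhod space.

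\begin{theorem}\label{T:cont}
Let $D\subset\R^d$ be any bounded domain and let $T>0$. Then $Z^k$ converges in law, in $\D([0,T],\wD)$ and in $\D([0,T],\overline D)$, to the stationary reflecting Brownian motion with speed $1/d$ on $\wD$ and on $\overline D$, respectively.
\end{theorem}

\begin{proof}
The Skorokhod distance is at most the uniform distance. So Theorem \ref{T:main} and \eqref{e:close} give convergence in $\D([0,T],\wD)$. Projecting to $\overline D$ completes the proof.
\end{proof}

\end{document}
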